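\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\Acl}{A^{\rm cl}}
\newcommand{\Aop}{A^{\rm op}}

\title{An Area Bound and the KLT Relation for High Energy\\ String Scattering at Any Multiplicity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider fixed-angle scattering of $n$ massless strings in Minkowski space of any dimension. We prove that the action of every genus $g$ saddle, real or complex, has real part at least $\alpha'\sum_{i<j}s_{ij}\log|s_{ij}|/(4g-4+2n)$, and we find all cases of equality. At tree level we also prove that the closed string amplitude is generically governed by the solutions of the scattering equations with least area. It decays at the same rate as the square of the \emph{largest} color-ordered open string amplitude, which is the general form of the Kawai-Lewellen-Tye relation at high energies. Together these results give an explicit exponential bound on open and closed tree amplitudes in physical kinematics, for every $n$.
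\end{abstract}

\tableofcontents

\section{Introduction and Conclusions}

At high energy and fixed angles, a string amplitude is expected to fall off exponentially with the area of a classical worldsheet \cite{GM,GMa}. For four particles at tree level there is one such worldsheet, and Stirling's formula confirms the expectation. For $n$ particles there are $(n-3)!$ of them, one for each solution of the scattering equations \cite{CHY}, and most of their areas are not known in closed form.

\medskip
In this paper we ask how small these areas can be, and which of them an amplitude sees. Our starting point is the work of Caputa and Hirano \cite{CH}. They described the T-dual open string saddle as a disk spanning the lightlike polygon of momenta (see also \cite{MS,GPV}), and the closed string saddle as two such disks glued together. This led to a high energy form of the Kawai-Lewellen-Tye (KLT) relation \cite{KLT},
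\begin{equation}
\Acl(\alpha')\sim \Aop(\alpha'/4)^2\ ,\label{naive}
\end{equation}
which they checked at four points and asserted for general $n$. The argument presupposes that a single real saddle dominates both sides.

\medskip
For $n>4$ the choice of saddle is a serious problem. Moore suggested that the limit might have to be taken along imaginary values of the squared energy \cite{Moore}. Saddles on infinitely many sheets can contribute \cite{Mizera}. Kervyn and Stieberger wrote the KLT relation at any $n$ as a pairing of Lefschetz thimbles, leaving open the connection problem that fixes their weights \cite{KS}. Eberhardt and Mizera computed amplitudes numerically in physical kinematics and compared the four and five point results with the MHV saddle \cite{EM}. Arkani-Hamed, Figueiredo and Remmen established exponential decay where the open string integral converges, and asked how far beyond that region it persists \cite{AFR}.

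At loop level, Baccianti, Eberhardt and Mizera found numerically that the one-loop four point saddles of least action are complex versions of those of Gross and Mende \cite{BEM}. The four point saddles of least action, real and complex, have since been classified in \cite{Sum}, which is the closest work to our first result. There the worldsheet is mapped to the null directions in the span of the momenta. These form a conic when $n=4$, but in general they do not form a curve.

\medskip
Our first result holds for any multiplicity, genus and spacetime dimension. Write the closed string Koba-Nielsen factor as $e^{-\alpha' S}$, put $s_{ij}=-2k_i\cdot k_j$, and define
\begin{equation}
W=\frac14\sum_{i<j}s_{ij}\log|s_{ij}|=-\frac12\sum_{i<j}k_i\cdot k_j\log|k_i\cdot k_j|\ .\label{W}
\end{equation}
Up to normalization this is Weinberg's soft graviton exponent for massless particles \cite{Weinberg}. It is positive except in forward scattering. We show that \emph{for real null momenta, every real or complex saddle of genus $g$ obeys}
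\begin{equation}
\re S\ \geq\ \frac{2W}{2g-2+n}\ .\label{main}
\end{equation}
Equality occurs exactly for covers of the four point tree surface branched only over its punctures. The case $n=4$ recovers the result of \cite{Sum}, and we claim nothing new there. The new ingredient is an identity on the curve of pairs of worldsheet points with orthogonal tangents.

\medskip
Our second result concerns tree amplitudes themselves. We show that, for generic kinematics and integrands, \emph{the saddles of least area dominate the closed string amplitude, whether or not they are real}, and we find their coefficients. Relation \eqref{naive} then holds for the largest color ordering, but can fail for others. Combining the two results gives
\begin{equation}
|\Acl_n|\leq e^{o(\alpha')}\prod_{i<j}|s_{ij}|^{-\frac{\alpha' s_{ij}}{2(n-2)}}\ ,\qquad
|\Aop_n|\leq e^{o(\alpha')}\prod_{i<j}|s_{ij}|^{-\frac{\alpha' s_{ij}}{n-2}}\label{soft}
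\end{equation}
for all real momenta with nonzero channel invariants. Here the amplitudes are evaluated at $\alpha'+i\eta$, with any fixed $\eta>0$, to avoid the resonance poles. For $n=4$ these are the exact exponents.

\medskip
At positive genus our statement is about saddles only, and we do not prove that they control the loop amplitudes. We also do not address the proposals of \cite{CH} concerning AdS space.

\section{Worldsheet saddles and their areas}

We use the mostly plus metric on $\mathbb R^{1,D-1}$, extended bilinearly to complex vectors. The momenta are real, nonzero and null, and they sum to zero. Writing $k_i=\epsilon_i(1,\vec e_i)$ with unit vectors $\vec e_i$, we have
\begin{equation}
k_i\cdot k_j=-\tfrac12\epsilon_i\epsilon_j\,y_{ij}\ ,\qquad y_{ij}=|\vec e_i-\vec e_j|^2\ .\label{y}
\end{equation}
Thus two real null vectors are orthogonal only if they are collinear. We allow collinear momenta, with $0\log0=0$. We exclude only forward scattering, in which the $\epsilon_i$ cancel separately along each direction. The momenta are then not all collinear, and $W>0$ by Appendix \ref{appW}.

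The Lorentzian signature enters through the inequality
\begin{equation}
v\cdot v=0\quad\Longrightarrow\quad v\cdot\bar v=\sum_{a=1}^{D-1}|v^a|^2-\Big|\sum_{a=1}^{D-1}(v^a)^2\Big|\geq0\label{pos}
\end{equation}
for $v\in\mathbb C^D$. Equality requires all nonzero $(v^a)^2$ to have the same phase, so that $v$ is a complex multiple of a real null vector.

\medskip
Let $\Sigma$ be a compact connected Riemann surface of genus $g$ with distinct punctures $z_1,\dots,z_n$. By a \emph{momentum form} we mean a vector-valued meromorphic one-form $P=P_z\,dz$ whose only poles are simple poles at the $z_i$, with residues $k_i$. We set
\begin{equation}
\langle a,b\rangle=\frac{i}{8\pi}\int_\Sigma a^\mu\wedge\bar b_\mu\ ,\qquad E(P)=\langle P,P\rangle\ .
\end{equation}
The integral $E(P)$ converges because $k_i^2=0$.

Suppose that a single-valued vector function $Y$ is smooth apart from finitely many logarithmic singularities, and that $k_i\cdot Y$ has a limit at each $z_i$. Removing small disks and applying Stokes' theorem to $P^\mu\wedge dY_\mu=-d(Y\cdot P)$ gives
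\begin{equation}
\frac{i}{8\pi}\int_\Sigma P^\mu\wedge dY_\mu=-\frac14\sum_i\lim_{z\to z_i}k_i\cdot Y(z)\ .\label{stokes}
\end{equation}

We call $P$ \emph{null} if it obeys the Virasoro constraint $P\cdot P=0$. Then $\re\int P$ and its T-dual $\im\int P$ are locally defined stationary surfaces with metric $\frac12P_z\cdot\bar P_z|dz|^2$ and area $2\pi E(P)$. We refer to $E$ as the area.

On the sphere $P=\sum_ik_i\,dz/(z-z_i)$. With $z_{ij}=z_i-z_j$, the constraint becomes the scattering equations, and \eqref{stokes} gives the area:
\begin{equation}
\sum_{j\neq i}\frac{k_i\cdot k_j}{z_{ij}}=0\ ,\qquad E(P)=S=-\sum_{i<j}k_i\cdot k_j\log|z_{ij}|\ .\label{tree}
\end{equation}
If the $z_i$ are real, $\im\int P$ maps the upper half-plane to the disk with lightlike polygonal boundary studied in \cite{CH}. For $n=4$ the unique solution has $E=\frac12(s\log|s|+t\log|t|+u\log|u|)=W$.

\subsection{Gluing left and right movers}

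At a complex saddle the left and right movers see independent points $J,J'$ of the Teichm\"uller space of the punctured surface. We choose representatives that agree near the punctures. There are unique momentum forms $P$ for $J$ and $Q$ for $J'$ such that
\begin{equation}
P+\bar Q=dX\qquad\text{with $X$ single-valued}.\label{match}
\end{equation}
Indeed, for any two momentum forms the periods of $P+\bar Q$ around the punctures vanish, so it defines a class in $H^1(\Sigma,\mathbb C)\otimes\mathbb C^D$. The Hermitian form $i\int a\wedge\bar a$ is positive on $H^{1,0}(J)$ and negative on $H^{0,1}(J')$, so these spaces are complementary. The class can therefore be removed in exactly one way by adding holomorphic forms to $P$ and $Q$.

The action is
\begin{equation}
S(J,J')=\langle P,Q\rangle=-\frac14\sum_i\lim_{z\to z_i}k_i\cdot X(z)\ ,
\end{equation}
where we used \eqref{stokes}. For $J=J'$ we have $Q=P$, and $X$ is the electrostatic potential of the charges $k_i$, so $e^{-\alpha'S}$ is the usual Koba-Nielsen factor. The last expression is built from abelian integrals and their periods, and is holomorphic in $J$ and antiholomorphic in $J'$. Hence it is the analytic continuation of the real action, as used in \cite{BEM}.

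\medskip
To find the saddles, vary $J$ by a Beltrami differential $\beta$ supported away from the punctures. Such variations span the tangent space. The forms $\delta P$ and $\delta Q$ are smooth and closed, $\delta Q$ is holomorphic for $J'$, and the $(0,1)$ part of $\delta P$ is $\beta P_z\,d\bar z$. A smooth closed form wedged with $dX$ integrates to zero. Substituting $\bar Q=dX-P$ in $\langle\delta P,Q\rangle$ and $P=dX-\bar Q$ in $\langle P,\delta Q\rangle$, we find that the second term vanishes and
\begin{equation}
\delta S=\frac{i}{8\pi}\int P^\mu\wedge\delta P_\mu=\frac{i}{8\pi}\int\beta\,P_z\cdot P_z\,dz\wedge d\bar z\ .
\end{equation}
The same applies to $J'$, since $\overline{S(J,J')}=S(J',J)$. Thus $(J,J')$ is a saddle exactly when both $P$ and $Q$ are null.

Finally, $P-Q$ is smooth and closed, and by \eqref{match} it differs from its complex conjugate by the exact form $d(X-\bar X)$. Therefore $\langle P-Q,P-Q\rangle=\frac{i}{8\pi}\int(P-Q)^\mu\wedge(P-Q)_\mu=0$, which says that
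\begin{equation}
\re S=\tfrac12E(P)+\tfrac12E(Q)\ .\label{glue}
\end{equation}
For real punctures on the sphere, the two terms are the two disks of \cite{CH}. In general, \eqref{glue} reduces \eqref{main} to a statement about one null form with no condition on its periods. Complex saddles with four punctures are also treated in \cite{Sum}, and we claim no priority for this reduction.

\section{A lower bound on the area}

Let $\ell=2g-2+n$. We now prove that \emph{every null momentum form satisfies}
\begin{equation}
\ell\,E(P)\geq 2W\ .\label{area}
\end{equation}
\emph{Equality holds if and only if $P=f^*P_0$, where $P_0$ is a null momentum form on the sphere with four punctures and $f:\Sigma\to\mathbb P^1$ is branched only over those punctures.}

\subsection{The curve of orthogonal tangents}

The components of $P$ are holomorphic sections of the line bundle $\mathcal L=K_\Sigma(z_1+\dots+z_n)$, of degree $\ell$. Hence $P(z)\cdot P(w)$ is a holomorphic section of $\mathcal L\boxtimes\mathcal L$ on $\Sigma\times\Sigma$. It is not identically zero, since its value at $(z_i,z_j)$ is $k_i\cdot k_j$.

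Let $\mathcal C$ be its zero divisor, with any components $z=\text{const}$ or $w=\text{const}$ removed. By symmetry, $\mathcal C$ has the same degree $\ell'\leq\ell$ over both factors, and $\ell'=\ell$ exactly when nothing was removed. Away from finitely many values of $z$, it is locally a union of graphs $w_1(z),\dots,w_{\ell'}(z)$, which we repeat according to multiplicity. The proof has three steps.

\medskip
First we sum $P$ over these branches, by the residue argument familiar from Abel's theorem. Fix a generic $z$ and a local coordinate near it, and consider the meromorphic one-form in $w$
\begin{equation}
P^\mu(w)\,\partial_z\log\big(P_z(z)\cdot P(w)\big)\ .
\end{equation}
At $w=z_j$ its residue is $k_j^\mu\,\partial_z\log(k_j\cdot P_z)$. This makes sense because the residues $k_j\cdot k_i$ of $k_j\cdot P$ do not all vanish. Each factor $w-w_a(z)$ in the logarithm contributes the residue $-w_a'(z)P^\mu_w(w_a)$. Factors independent of $z$ contribute nothing. The residue theorem gives
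\begin{equation}
R:=\sum_{a=1}^{\ell'}w_a^*P=\sum_jk_j\,d\log(k_j\cdot P_z)\ .\label{trace}
\end{equation}

\medskip
Next we pair $R$ with $P$. By momentum conservation,
\begin{equation}
U=\sum_jk_j\log|k_j\cdot P_z|^2
\end{equation}
is unchanged when $P_z$ is rescaled. It is therefore a single-valued function on $\Sigma$, with logarithmic singularities and $dU=R+\bar R$.

In a coordinate centered at $z_i$ we may replace $P_z$ by $zP_z$, which tends to $k_i$. The only singular terms of $U$ at $z_i$ are then those with $k_j$ collinear with $k_i$. So the residue of $R$ there is parallel to $k_i$, the integral $\langle P,R\rangle$ converges absolutely, and $k_i\cdot U$ has a limit. Equation \eqref{stokes} yields
\begin{equation}
\langle P,R\rangle=-\frac14\sum_{i,j}k_i\cdot k_j\log|k_i\cdot k_j|^2=2W\ .\label{PR}
\end{equation}
All dependence on the worldsheet has dropped out.

\medskip
Lastly, consider the form $v=P(z)-P(w)$ on $\mathcal C$. Its two terms are null and mutually orthogonal, so $v$ is null, and $i\,v^\mu\wedge\bar v_\mu\geq0$ by \eqref{pos}. Expand this expression and integrate it over $\mathcal C$, with multiplicities. Each diagonal term gives $8\pi\ell'E(P)$, because each projection has degree $\ell'$. The cross terms give $-16\pi\re\langle P,R\rangle$. Hence
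\begin{equation}
\ell'E(P)-2W=\frac{i}{16\pi}\int_{\mathcal C}v^\mu\wedge\bar v_\mu\ \geq0\ .\label{identity}
\end{equation}
Since $\ell'\leq\ell$ and $E(P)\geq0$, this proves \eqref{area}. With \eqref{glue}, it proves \eqref{main}.

\subsection{The case of equality}

Suppose that $\ell E(P)=2W$. As $W>0$, we must have $\ell'=\ell$ and $v\cdot\bar v=0$ on $\mathcal C$. If $v$ were nonzero on some branch, the ratios $v^\mu/v^0$ would be both real and holomorphic, so $v=q\,v^0$ for a constant real null vector $q$. Then $P(z)\cdot v=0$ would give $q\cdot P\equiv0$, making every $k_i$ collinear with $q$. Therefore
\begin{equation}
w_a^*P=P\quad\text{for all }a\ ,\qquad R=\ell P\ .\label{rigid}
\end{equation}

Factor the map $[P]:\Sigma\to\mathbb P^{D-1}$ through the normalization $\Gamma$ of its image. Let $f:\Sigma\to\Gamma$ have degree $d$, and let the image have degree $\nu$. The right side of \eqref{trace} depends only on $[P]$, so $P=f^*P_0$ for a form $P_0$ on $\Gamma$ with simple poles $x_1,\dots,x_{n_0}$. The punctures are the preimages of these poles. Each $k_i$ is a residue of $P_0$ times a ramification index, so the residues of $P_0$ are real and null.

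\medskip
We first identify $\Gamma$. No components were removed from $\mathcal C$, so \eqref{rigid} shows that the hyperplane orthogonal to a generic point of the image meets the image only at that point. Its order of contact is thus $\nu$. At a generic point of a curve spanning $\mathbb P^r$ the Wronskian is nonzero, so this order is at most $r$. A curve of degree at most $r$ spanning $\mathbb P^r$ is a rational normal curve \cite{GH}. Hence $\Gamma=\mathbb P^1$, the image is parametrized by a polynomial vector $p(x)$ of degree $\nu$, and
\begin{equation}
p(x)\cdot p(x')=c\,(x-x')^\nu\ ,\qquad c\neq0\ .\label{rnc}
\end{equation}
Symmetry makes $\nu$ even. Also $n_0\geq\nu+2$, because the components of $P_0$ are sections of a line bundle of degree $n_0-2$.

We now show that $\nu=2$. The residue of $P_0$ at $x_b$ is proportional to $p(x_b)$. For any four poles, with cross ratio $\lambda=x_{12}x_{34}/(x_{13}x_{24})$, comparing \eqref{rnc} with \eqref{y} gives
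\begin{equation}
\lambda^\nu=\frac{y_{12}y_{34}}{y_{13}y_{24}}>0\ ,\qquad(1-\lambda)^\nu=\frac{y_{14}y_{23}}{y_{13}y_{24}}\ .
\end{equation}
Ptolemy's inequality for the four unit vectors reads $|\lambda|^{\nu/2}+|1-\lambda|^{\nu/2}\geq1$. If $\nu>2$, this excludes $0<\lambda<1$ for every labeling, so no four poles lie on a circle. Now put three poles at $0,1,\infty$. The poles other than $0$ and $\infty$ satisfy $x^\nu>0$, so they lie on $\nu/2$ lines through the origin. There are at least $\nu$ of them, so two share a line and lie on a circle with $0$ and $\infty$. This contradiction proves $\nu=2$.

Since $\ell'=\ell$, the components of $P$ have no common zero, and so $\ell=d\nu=2d$. The Riemann-Hurwitz formula gives $\ell=d(n_0-2)+B$, where $B$ is the total ramification away from the punctures. As $n_0\geq4$, we conclude that $n_0=4$ and $B=0$.

\medskip
Conversely, take a cover of this kind, and let $W_0=E(P_0)$. Then $\ell=2d$ and $E(P)=dW_0$. The total momentum along each of the four directions is multiplied by $d$, so $W=d^2W_0$ by \eqref{Wy}. Equality holds in \eqref{area}.

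Such covers exist for every $g$ and every even $n\geq4$. Take $d=g-1+n/2$ and monodromies $\sigma,\sigma^{-1},\tau,\tau^{-1}$, where $\sigma$ is a $d$-cycle and $\tau$ is a $(g+1)$-cycle. They give real saddles, because $P+\bar P$ is the pullback of an exact form. The constant in \eqref{main} is therefore optimal for these $(g,n)$. For $n>4$ the extremal configurations contain collinear momenta. We do not know the optimal constant for odd $n$ in general.

\section{Tree amplitudes and KLT relation}

In this section we need only that the $k_i\cdot k_j$ are real and that
\begin{equation}
k_I^2\neq0\ ,\qquad k_I=\sum_{i\in I}k_i\ ,\qquad 2\leq|I|\leq n-2\ .\label{channels}
\end{equation}
We hold the momenta fixed and take $\alpha'$ large and complex. Put $m=n-3$ and fix $(z_1,z_{n-1},z_n)=(0,1,\infty)$. For Laurent polynomials $\varphi,\psi$ in the $z_{ij}$, define
\begin{equation}
\Acl(\alpha')=\int\prod_{i=2}^{n-2}d^2z_i\;\varphi\,\bar\psi\,e^{-\alpha'S}\ ,\qquad
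\Aop_\rho(\alpha';\varphi)=\int_{\Delta_\rho}\prod_{i=2}^{n-2}dz_i\;\varphi\,e^{-2\alpha'S}\ .
\end{equation}
Here $S$ is given by \eqref{tree}, $d^2z$ is Lebesgue measure, and $\Delta_\rho$ is the real chamber with cyclic ordering $\rho$. The integral of each monomial is defined by analytic continuation in the exponents $\alpha'k_i\cdot k_j$ \cite{BVZ}. Up to normalization, massless tree amplitudes are finite sums of these integrals with coefficients polynomial in $\alpha'$. By \eqref{channels}, their poles lie on the real $\alpha'$ axis.

Let $L=\sum_{i<j}k_i\cdot k_j\log z_{ij}$, so that $S=-\re L$. Denote the solutions of the scattering equations by $z^{(a)}$, their actions by $E_a$, and the $m\times m$ Hessians of $L$ by $\Phi_a$. Set $E_*=\min_aE_a$. For any fixed $\eta>0$, define the decay rate
\begin{equation}
\gamma[A]=\liminf_{x\to+\infty}\Big(-\frac1x\log|A(x+i\eta)|\Big)\ .
\end{equation}
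We will prove three statements.

\medskip\noindent
(i) \emph{One always has $\gamma[\Acl]\geq E_*$ and $\gamma[\Aop_\rho]\geq2E_*$.}

\medskip\noindent
(ii) \emph{If every $\det\Phi_a$ is nonzero, then for each $\varepsilon>0$, uniformly as $\alpha'\to\infty$ in the sector $\varepsilon\leq\arg\alpha'\leq\pi/2$,}
\begin{equation}
\Acl=\Big(\frac{2\pi i}{\alpha'}\Big)^{m}\bigg[\sum_a\frac{\varphi(z^{(a)})\overline{\psi(z^{(a)})}}{|\det\Phi_a|}\,e^{-\alpha'E_a}+O\Big(\frac{e^{-E_*\re\alpha'}}{|\alpha'|}\Big)\bigg]\ .\label{asym}
\end{equation}

\noindent
(iii) \emph{If in addition the terms with $E_a=E_*$ have a nonzero sum, then}
\begin{equation}
\gamma[\Acl]=E_*=\tfrac12\min_\rho\gamma[\Aop_\rho]\ .\label{KLTrate}
\end{equation}

\medskip
The last condition is automatic when $\varphi=\psi$ is a monomial, such as a Parke-Taylor factor, since all coefficients in the sum are then positive. Equation \eqref{KLTrate} is the precise form of \eqref{naive}. For real momenta, \eqref{area} gives $E_*\geq2W/(n-2)$, and (i) becomes \eqref{soft}.

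\medskip
We use two known facts. The first is the exact KLT relation \cite{KLT},
\begin{equation}
\Acl(\alpha')=\sum_{\rho,\rho'}\Aop_\rho(\alpha'/4;\varphi)\,\mathcal K_{\rho\rho'}\,\Aop_{\rho'}(\alpha'/4;\psi^*)\ ,\label{KLTexact}
\end{equation}
where $\psi^*(z)=\overline{\psi(\bar z)}$ and $\mathcal K_{\rho\rho'}$ is a polynomial in the $e^{\pm i\pi\alpha'k_i\cdot k_j/2}$. The second is the generalized Pochhammer contour (see \cite{EM}, Sections 2 and 3),
\begin{equation}
\Aop_\rho(\alpha';\varphi)=\sum_jb_j(\alpha')\int_{\Gamma_j}\varphi\,e^{2\alpha'L_j}\,d^mz\ .\label{poch}
\end{equation}
The $\Gamma_j$ are finitely many compact smooth simplices in $M=\mathcal M_{0,n}(\mathbb C)$, independent of $\alpha'$. Each $L_j$ is a branch of $L$ up to an imaginary constant, and each $b_j$ is a product of factors $\pm(1-e^{\pm2\pi i\alpha'k_I^2})^{-1}$. The weighted sum has no boundary, so it is unchanged if all the $\Gamma_j$ are moved by a flow on $M$.

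\subsection{An upper bound}

The compactification $\overline M$ by stable curves is smooth, and its boundary is a normal crossing divisor with one component for each channel $I$. The form $\theta=dL$ has a logarithmic pole on that component, with residue $k_I^2/2$. By \eqref{channels}, $\theta$ has no zeros on the boundary as a section of the logarithmic cotangent bundle. Its zero set is then a compact analytic subset of the affine variety $M$, and hence finite. Counted with multiplicity, it has $|\chi(M)|=(n-3)!$ points.

Choose a smooth Hermitian metric on this bundle, and let $\xi$ be the logarithmic vector field dual to $\theta$. The flow $\dot z=-\xi$ is smooth on the compact space $\overline M$ and preserves $M$. Along it $\dot L=-\|\theta\|^2$, so
\begin{equation}
\dot S=\|\theta\|^2\ ,\qquad \im L=\text{const}\ .
\end{equation}
The derivatives of the flow at time $T$ are at most $Ce^{CT}$, and the distance to the boundary shrinks at most exponentially. Hence the integral of $|\varphi\,d^mz|$ over a flowed simplex is at most $Ce^{CT}$. Here and below $C$ and $c$ denote positive constants.

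We work in the quadrant
\begin{equation}
\Omega=\{\re\alpha'\geq0,\ \im\alpha'\geq\eta\}\ ,
\end{equation}
where the $b_j$ are bounded. For any $\delta>0$, the set $S\leq E_*-\delta$ avoids a neighborhood of the zeros of $\theta$, so $\|\theta\|$ is bounded below on it. After a finite time all the simplices therefore lie in $S\geq E_*-\delta$. Then \eqref{poch} gives $\gamma[\Aop_\rho]\geq2(E_*-\delta)$. Letting $\delta\to0$ and using \eqref{KLTexact} proves (i).

\medskip
For nondegenerate saddles we can do better. Let $S_0$ be the minimum of $S$ on the initial simplices. We claim that
\begin{equation}
\|\theta\|^2\geq c\,(E_*-S)\qquad\text{wherever }S_0\leq S\leq E_*\ .
\end{equation}
Near a saddle this follows from $E_*-S\leq E_a-S\leq C|z-z^{(a)}|^2\leq C'\|\theta\|^2$. Elsewhere the left side is bounded below and the right side is bounded above. Thus $S\geq E_*-Ce^{-cT}$ on the flowed simplices. We choose $T=c^{-1}\log(2+|\alpha'|)$ in \eqref{poch} and insert the result in \eqref{KLTexact}. For some $\kappa\geq0$ this gives
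\begin{equation}
|\Acl(\alpha')|\leq C\,|\alpha'|^{\kappa}\,e^{C\im\alpha'}\,e^{-E_*\re\alpha'}\qquad\text{on }\Omega\ .\label{apriori}
\end{equation}

\subsection{From imaginary to real energies}

For imaginary $\alpha'$, the direction singled out in \cite{Moore}, the closed string integral is an oscillatory integral with the real phase $S$. Appendix \ref{appSP} shows that, for every $K\geq1$ and $\alpha'\to i\infty$,
\begin{equation}
\Acl=F_K+O(|\alpha'|^{-m-K})\ ,\qquad F_K=\sum_ae^{-\alpha'E_a}\sum_{r=0}^{K-1}c_{a,r}\,(\alpha')^{-m-r}\ ,\label{imag}
\end{equation}
with $c_{a,0}$ as in \eqref{asym}. We extend this into the quadrant with the Phragm\'en-Lindel\"of theorem: a holomorphic function of at most exponential growth in a quadrant is bounded if it is bounded on the two edges.

Let $G=e^{\alpha'E_*}(\Acl-F_K)$. By \eqref{apriori} it has at most exponential growth in $\Omega$, and it is $O(|\alpha'|^\kappa)$ on the horizontal edge. By \eqref{imag} it is $O(|\alpha'|^{-m-K})$ on the vertical edge. Put $\vartheta=\arg\alpha'$ and $b=(\kappa+m+K)/\pi$, and define
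\begin{equation}
H=(\alpha')^{-\kappa}\exp\big(-ib\log^2\alpha'\big)\ ,\qquad |H|=|\alpha'|^{2b\vartheta-\kappa}\ .
\end{equation}
On the horizontal edge $\vartheta\log|\alpha'|$ is bounded, and on the vertical edge $|H|=|\alpha'|^{m+K}$. Hence $GH$ is bounded on both edges, and so throughout $\Omega$:
\begin{equation}
|G|\leq C\,|\alpha'|^{\kappa-2\vartheta(\kappa+m+K)/\pi}\ .
\end{equation}
The exponent $\kappa$ does not depend on $K$. For $\vartheta\geq\varepsilon$ we can therefore take $K$ so large that $G=O(|\alpha'|^{-m-1})$. This proves (ii). Larger $K$ gives the expansion to any order in $1/\alpha'$.

\medskip
For (iii), suppose that $\gamma[\Acl]>E_*+\delta$ for some $\delta>0$. Then $e^{\alpha'(E_*+\delta)}\Acl$ is bounded on both edges of $\Omega$, and hence in $\Omega$. This contradicts \eqref{asym} on the ray $\vartheta=\pi/4$. With (i), we obtain $\gamma[\Acl]=E_*$. Finally \eqref{KLTexact} gives
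\begin{equation}
E_*\geq\tfrac14\min_\rho\gamma[\Aop_\rho(\,\cdot\,;\varphi)]+\tfrac14\min_\rho\gamma[\Aop_\rho(\,\cdot\,;\psi^*)]\ ,
\end{equation}
with the open string rates measured at height $\eta/4$. By (i), both minima must equal $2E_*$. Since $\eta$ was arbitrary, \eqref{KLTrate} follows.

\section{When is the sphere made of two disks?}

\subsection{Four and five points}

Take $n=4$, $\varphi=\psi=1$, $s=s_{12}>0$, $t=s_{23}<0$ and $u=-s-t<0$. The single saddle is real, with $E_*=W$ and $\Phi=-u^3/(2st)$, so the picture of \cite{CH} applies. As a check on \eqref{asym}, Stirling's formula applied to the exact integral gives
\begin{equation}
\Acl_4\simeq\frac{2\pi i}{\alpha'}\,\frac{e^{-\alpha'W}}{|\Phi|}\times\frac{2\sin(\pi\alpha't/4)\sin(\pi\alpha'u/4)}{i\sin(\pi\alpha's/4)}\ .
\end{equation}
The last factor tends to $1$ exponentially fast in the sector of (ii), as required.

At five points the minimum over orderings in \eqref{KLTrate} is already needed. Keep $\varphi=\psi=1$ and take the five independent invariants $k_1\cdot k_2$, $k_1\cdot k_3$, $k_2\cdot k_3$, $k_2\cdot k_4$, $k_3\cdot k_4$ positive. This is an unphysical region of the kind studied in \cite{CMZ}. In each of the chambers $0<z_2<z_3<1$ and $0<z_3<z_2<1$, the action $S$ is strictly convex and has one nondegenerate minimum. These are the two saddles.

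Suppose that $k_1\cdot k_3>k_1\cdot k_2$ and $k_2\cdot k_4=k_3\cdot k_4$. Exchanging $z_2$ and $z_3$ then strictly lowers $S$ at every point of the second chamber. So the minimum of $S$ in that chamber exceeds $E_*$, and its convergent open string integral has $\gamma>2E_*$. Relation \eqref{naive} fails exponentially for this ordering.

\subsection{Production amplitudes}

Consider a physical process $2\to N$ with $N=n-2\geq3$. In this case \emph{no nondegenerate tree saddle is real}. Under the hypothesis of (ii), the dominant sphere is therefore never the double of a disk with polygonal boundary.

To see this, suppose that all the $z_i$ are real. Two outgoing punctures must be adjacent on the circle. Choose a frame in which the interval between them, and all the punctures, are finite. The residues of $P^0$ at the two ends have the same sign, so $P^0$ vanishes at some $z_0$ in between. Since $P_z(z_0)$ is real and null, it vanishes altogether. Setting $u_j=1/(z_j-z_0)$, we have $\sum_jk_ju_j=0$ and $u_j-u_i=z_{ij}u_iu_j$. The $n\times n$ Hessian of $L$ then annihilates $u$:
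\begin{equation}
\sum_{j\neq i}\frac{k_i\cdot k_j}{z_{ij}^2}(u_j-u_i)=u_i^2\Big(\sum_{j\neq i}\frac{k_i\cdot k_j}{z_{ij}}+k_i\cdot\sum_jk_ju_j\Big)=0\ .
\end{equation}
This is not a M\"obius zero mode, because $1/(z-z_0)$ agrees with a quadratic polynomial at no more than three points. Hence $\det\Phi=0$.

\medskip
In four dimensions a natural candidate for the dominant saddle is the Fairlie-Roberts, or MHV, solution \cite{Fairlie}, in which $z_i$ is the stereographic image of $\vec e_i$. It has $|k_i\cdot k_j|=a_ia_j|z_{ij}|^2$ for some positive $a_i$, so its area is exactly $W$. It need not have the least area, however. Take
\begin{equation}
k_{1,2}=\frac{\sqrt s}{2}(1,0,0,\pm1)\ ,\qquad q_j=-\frac{\sqrt s}{N}\Big(1,\cos\frac{2\pi j}{N},\sin\frac{2\pi j}{N},0\Big)\ ,\quad j=1,\dots,N\ .
\end{equation}
Place $k_1$ at $0$, $k_2$ at $\infty$, and $q_j$ at $\zeta^j$, where $\zeta=e^{2\pi ir/N}$ and $r$ is coprime to $N$. Pairing the terms with opposite values of $l-j$, the scattering equation for $q_j$ becomes
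\begin{equation}
q_j\cdot k_1+\sum_{l\neq j}\frac{q_j\cdot q_l}{1-\zeta^{l-j}}=q_j\cdot k_1+\frac12\sum_{l\neq j}q_j\cdot q_l=\frac12\,q_j\cdot(k_1-k_2)=0\ .
\end{equation}
The remaining two equations follow from M\"obius invariance. Let $pr\equiv1\bmod N$ with $0<p<N$. Gauss's formula for the digamma function $\Psi$ at rational arguments gives the area
\begin{align}
E^{(p)}&=\frac{s}{2N}\sum_{l=1}^{N-1}\Big(1-\cos\frac{2\pi pl}{N}\Big)\log\Big(2\sin\frac{\pi l}{N}\Big)=\frac{s}{4N}\,h\Big(\frac pN\Big)\ ,\nonumber\\
h(x)&=2\Psi(1)-\Psi(x)-\Psi(1-x)\ .
\end{align}
The function $h$ decreases strictly on $(0,\frac12]$, with $h(x)\sim1/x$ near zero and $h(\frac12)=4\log2$. The MHV solution is $p=1$. For every odd $N\geq5$ the solution $p=(N-1)/2$ has smaller area, so $E_*<W$. This remains true for nearby momenta, since isolated zeros of $\theta$ survive small perturbations.

As $N\to\infty$ through odd values, $W=E^{(1)}\to s/4$. On the other hand, \eqref{area} and the solution $p=(N-1)/2$ give
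\begin{equation}
\Big(\frac12+o(1)\Big)\frac sN\ \leq\ E_*\ \leq\ \big(\log2+o(1)\big)\frac sN\ .
\end{equation}
So the factor $1/(n-2)$ in the area bound has the right order even when the outgoing particles are spread evenly around the transverse plane. In this family the bound is asymptotically within a factor $2\log2$ of the least area.

\appendix

\section{Positivity of $W$}\label{appW}

Insert \eqref{y} in \eqref{W}. The factors $\epsilon_i$ inside the logarithm drop out by momentum conservation, leaving
\begin{equation}
W=\frac18\sum_{i,j}\epsilon_i\epsilon_j\,y_{ij}\log y_{ij}\ .\label{Wy}
\end{equation}
The positivity of such sums is classical \cite{Micchelli}, and we recall the argument. For $y\geq0$,
\begin{equation}
y\log y=\int_0^\infty\frac{dt}{t^2}\Big(e^{-ty}-1+y(1-e^{-t})\Big)\ ,
\end{equation}
since both sides vanish at $y=0,1$ and have second derivative $1/y$. Momentum conservation gives $\sum_{i,j}\epsilon_i\epsilon_j=\sum_{i,j}\epsilon_i\epsilon_jy_{ij}=0$, so
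\begin{equation}
W=\frac18\int_0^\infty\frac{dt}{t^2}\sum_{i,j}\epsilon_i\epsilon_j\,e^{-t|\vec e_i-\vec e_j|^2}\ .
\end{equation}
A Gaussian has a strictly positive Fourier transform. The sum is therefore positive unless the measure $\sum_i\epsilon_i\delta_{\vec e_i}$ vanishes, which is the case of forward scattering.

\section{Stationary phase at imaginary $\alpha'$}\label{appSP}

Here we derive \eqref{imag}. Cover $\overline M$ by finitely many small charts and split $\Acl$ with a partition of unity.

In a chart centered on the boundary, the boundary is $x_1\cdots x_p=0$ and $L=\sum_{j\leq p}c_j\log x_j+L_0$. The function $L_0$ is holomorphic, and each $c_j$ is one of the nonzero numbers $k_I^2/2$. The local integral is continued by treating the exponents of the $|x_j|$ as independent variables, a procedure unaffected by multiplying $x_j$ by a nonvanishing holomorphic function. We may therefore absorb $L_0$ by using $x_1e^{L_0/c_1}$ as a coordinate. The contribution of the chart becomes
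\begin{equation}
\int d^{2m}x\;\phi(x)\prod_{j\leq p}|x_j|^{\alpha'c_j}\,x_j^{-a_j}\,\bar x_j^{-a'_j}\ ,
\end{equation}
with integers $a_j,a'_j$ and a smooth compactly supported $\phi$ independent of $\alpha'$. Its continuation is obtained by integrating by parts with
\begin{equation}
|x|^{\lambda}x^{-a}\bar x^{-a'}=\frac{\partial\bar\partial\big(|x|^{\lambda+2}x^{-a}\bar x^{-a'}\big)}{(\lambda/2+1-a)(\lambda/2+1-a')}\ .
\end{equation}
After enough steps the integral converges absolutely, uniformly for imaginary $\alpha'$. Each step supplies a factor $O(|\alpha'|^{-2})$, and we may take as many steps as we like. Thus the boundary charts contribute less than any power of $|\alpha'|^{-1}$.

The other charts give compactly supported oscillatory integrals on $M$. The stationary phase theorem (\cite{Hormander}, Theorems 7.7.1 and 7.7.5) expands them to all orders around the critical points of $S$, which are the $z^{(a)}$. Near such a point
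\begin{equation}
S=E_a-\tfrac12\re\big(\delta z^T\Phi_a\,\delta z\big)+O(|\delta z|^3)\ .
\end{equation}
The real Hessian has signature zero and a determinant of modulus $|\det\Phi_a|^2$. For $\alpha'=it$ the leading contribution is therefore
\begin{equation}
\Big(\frac{2\pi}{t}\Big)^m\,\frac{\varphi(z^{(a)})\overline{\psi(z^{(a)})}}{|\det\Phi_a|}\,e^{-itE_a}\ ,
\end{equation}
with corrections in integer powers of $1/t$. Since $2\pi/t=2\pi i/\alpha'$, this is \eqref{imag}.

\begin{thebibliography}{99}

\bibitem{GM} D.~J.~Gross and P.~F.~Mende, Phys.\ Lett.\ B {\bf 197} (1987) 129; Nucl.\ Phys.\ B {\bf 303} (1988) 407.

\bibitem{GMa} D.~J.~Gross and J.~L.~Ma\~nes, Nucl.\ Phys.\ B {\bf 326} (1989) 73.

\bibitem{CHY} F.~Cachazo, S.~He and E.~Y.~Yuan, ``Scattering equations and Kawai-Lewellen-Tye orthogonality,'' arXiv:1306.6575.

\bibitem{CH} P.~Caputa and S.~Hirano, ``Observations on open and closed string scattering amplitudes at high energies,'' arXiv:1108.2381.

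\bibitem{MS} J.~McGreevy and A.~Sever, ``Quark scattering amplitudes at strong coupling,'' arXiv:0710.0393; ``Planar scattering amplitudes from Wilson loops,'' arXiv:0806.0668.

\bibitem{GPV} L.~Pipolo de Gioia, S.~Pasterski and P.~Vieira, ``From Gross-Manes to Alday-Maldacena,'' arXiv:2608.20599.

\bibitem{KLT} H.~Kawai, D.~C.~Lewellen and S.-H.~H.~Tye, Nucl.\ Phys.\ B {\bf 269} (1986) 1.

\bibitem{Moore} G.~Moore, ``Symmetries of the bosonic string S-matrix,'' hep-th/9310026.

\bibitem{Mizera} S.~Mizera, ``Aspects of scattering amplitudes and moduli space localization,'' arXiv:1906.02099; S.~Mizera and A.~Pokraka, ``From infinity to four dimensions: higher residue pairings and Feynman integrals,'' arXiv:1910.11852, Appendix A.

\bibitem{KS} X.~Kervyn and S.~Stieberger, ``Resurgence of high-energy string amplitudes,'' arXiv:2604.07444.

\bibitem{EM} L.~Eberhardt and S.~Mizera, ``Lorentzian contours for tree-level string amplitudes,'' arXiv:2403.07051.

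\bibitem{AFR} N.~Arkani-Hamed, C.~Figueiredo and G.~N.~Remmen, ``Open string amplitudes: singularities, asymptotics, and new representations,'' arXiv:2412.20639.

\bibitem{BEM} M.~M.~Baccianti, L.~Eberhardt and S.~Mizera, ``Precision asymptotics of string amplitudes,'' arXiv:2601.09707.

\bibitem{Sum} ``Summing up superstring scattering,'' arXiv:2612.19003, Appendix C.

\bibitem{Weinberg} S.~Weinberg, Phys.\ Rev.\ {\bf 140} (1965) B516.

\bibitem{GH} P.~Griffiths and J.~Harris, \emph{Principles of Algebraic Geometry}, Wiley (1978), Chapter 1, Section 4.

\bibitem{BVZ} M.~Bocardo-Gaspar, W.~Veys and W.~A.~Z\'u\~niga-Galindo, ``Meromorphic continuation of Koba-Nielsen string amplitudes,'' arXiv:1905.10879.

\bibitem{CMZ} F.~Cachazo, S.~Mizera and G.~Zhang, ``Scattering equations: real solutions and particles on a line,'' arXiv:1609.00008.

\bibitem{Fairlie} D.~B.~Fairlie, ``A coding of real null four-momenta into world-sheet co-ordinates,'' arXiv:0805.2263.

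\bibitem{Micchelli} C.~A.~Micchelli, Constr.\ Approx.\ {\bf 2} (1986) 11.

\bibitem{Hormander} L.~H\"ormander, \emph{The Analysis of Linear Partial Differential Operators I}, Springer (1983).

\end{thebibliography}

\end{document}
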